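\documentclass[preprint,aps,prd,nofootinbib,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\pd}{\partial}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{Black holes with and without hair in quasi-dilaton massive gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine for which parameters quasi-dilaton massive gravity has static, spherically symmetric black holes with flat, de Sitter or anti-de Sitter asymptotics. Such black holes were previously found to require a fine-tuned graviton potential and to have no hair. We show that this conclusion holds as soon as the quasi-dilaton is bounded, with no analyticity or fall-off conditions, and that it fails otherwise. In an open region of parameter space, which we find exactly, there is a two-parameter family of hairy, asymptotically anti-de Sitter black holes whose quasi-dilaton runs as $-\ln\ln r$. We also extend the fine-tuning and the no hair theorem to the generalized model with Horndeski terms, prove a Birkhoff theorem, and derive the fine-tuning for static black holes with no spatial symmetry.
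\end{abstract}

\maketitle

\section{Introduction}

A Lorentz invariant mass term for the graviton usually brings with it the Boulware-Deser ghost \cite{BD}. The de Rham-Gabadadze-Tolley (dRGT) model \cite{dRG,dRGT,HR} avoids the ghost by building its potential from the square root of $g^{-1}f$, where $f$ is a flat reference metric (see \cite{dR14,dR26} for reviews).

The reference metric makes black holes a delicate matter. If $g$ and $f$ are static and simultaneously diagonal, the horizon is singular \cite{DJ,Berezhiani}. If they are not simultaneously diagonal, the spherical solutions have the Schwarzschild-(anti-)de Sitter geometry \cite{KNT,Comelli,Volkov,BB}. Black holes that connect to the Minkowski vacuum have therefore been sought among time dependent solutions \cite{Rosen}, and the Kerr-Schild form has recently been excluded for them \cite{FSR}.

An extra scalar field may enlarge the set of static solutions. In mass-varying massive gravity, hairy black holes have been found numerically \cite{TWZ}, and perturbations of the hairless ones have been studied in \cite{Wu26}. In quasi-dilaton massive gravity \cite{QD} and its generalizations \cite{DFM,DFGM}, the couplings of the scalar $\sigma$ to the Stueckelberg fields $\phi^a$ are restricted by the global symmetry
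\be
\label{sym}
\sigma\to\sigma+\sigma_0,\qquad \phi^a\to e^{-\sigma_0}\phi^a .
\ee
Wu and Zhou \cite{WZ} found that static, spherically symmetric black holes exist in this theory only if the two dRGT parameters obey
\be
\label{WZcurve}
4\beta=3\alpha^2-2\alpha-1,
\ee
and that $\sigma$ is then constant. Their argument takes $\sigma$ to have finite gradient energy and uses power series at infinity and at the horizon. They also noted that their no hair proof breaks down once the Horndeski terms of \cite{DFGM} are added.

In this paper, we write the quasi-dilaton equation as a Gauss law with a source of definite sign, and use it to settle the existence problem for a general dRGT potential. We will see that if $\sigma$ is merely bounded, the parameters are fine-tuned and the black hole has no hair, whatever the geometry does at large distances. We then impose asymptotic conditions on the metric alone, and find necessary and sufficient conditions for a black hole to exist. In the original model, the allowed set consists of the part $|\alpha|>1$ of the curve (\ref{WZcurve}) and the open region
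\be
\label{region}
\alpha<-1,\qquad \max\{3\alpha^2,\,-4-8\alpha\}<4\beta<3\alpha^2-2\alpha-1 ,
\ee
in which the black holes are hairy. These results are derived in Section \ref{sec:qd}. In Section \ref{sec:gen}, we prove the fine-tuning and no hair theorem in the presence of Horndeski terms. In Section \ref{sec:sym}, we relax first staticity and then spherical symmetry.

\section{Quasi-dilaton massive gravity}
\label{sec:qd}

We will work with the action
\be
\label{action}
I=\frac{M_P^2}{2}\int \ud^4x\sqrt{-g}\left[R+m^2U-\frac{\omega}{2}(\pd\sigma)^2\right],\qquad
U=\sum_{n=0}^4\beta_n e_n(S),
\ee
where $m^2>0$, $\omega>0$, $e_n$ are the elementary symmetric polynomials, and
\be
S=e^{\sigma}\sqrt{g^{-1}f},\qquad f_{\mu\nu}=\eta_{ab}\pd_\mu\phi^a\pd_\nu\phi^b .
\ee
All fields are smooth, $g$ and $f$ are non-degenerate, and the square root is the principal one \cite{HK}. The $\beta_n$ are arbitrary, except that $\beta_1,\beta_2,\beta_3$ do not all vanish. This allows for a bare cosmological constant, through $\beta_0$, and for the term $e^{4\sigma}\sqrt{-f}$, through $\beta_4$. By the original model we mean the one of \cite{WZ},
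\be
\label{orig}
U=e_2(\mathcal K)+\alpha_3e_3(\mathcal K)+\alpha_4e_4(\mathcal K),\quad \mathcal K=1-S,\quad
\alpha=1+\alpha_3,\quad \beta=\alpha_3+\alpha_4 .
\ee
The metric and quasi-dilaton equations are
\begin{align}
\label{einstein}
G_{\mu\nu}&=\frac{\omega}{2}\Big(\pd_\mu\sigma\pd_\nu\sigma-\frac12g_{\mu\nu}(\pd\sigma)^2\Big)+m^2X_{\mu\nu},\\
\label{scalar}
\omega\Box\sigma&=-m^2\left(4U-2X^\mu{}_\mu\right),
\end{align}
where, as a matrix,
\be
\label{Xdef}
X=\frac12\Big(U-S\frac{\pd U}{\pd S}\Big)=\frac12\sum_{n=0}^3\beta_n\sum_{k=0}^n(-1)^ke_{n-k}(S)S^k .
\ee

\subsection{Staticity and spherical symmetry}
\label{sec:red}

A general spherically symmetric configuration has
\be
\ud s^2=\bar g_{ij}\ud x^i\ud x^j+r^2\ud\Omega^2,\qquad \phi^0=T,\qquad \phi^I=\rho\,n^I,
\ee
where $n^I$ is the unit radial vector and $\bar g_{ij},r,T,\rho,\sigma$ depend on the two coordinates $x^i$. The matrix $S$ consists of a $2\times2$ block $s$ and the double angular eigenvalue $u=e^\sigma\rho/r>0$. We write $\cT={\rm tr}\,s$ and $\cD=\det s$, which are both positive. As in \cite{GHW}, the potential splits as
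\be
\label{Usplit}
U=P_0+P_1\cT+P_2\cD,\qquad P_n(u)=\beta_n+2\beta_{n+1}u+\beta_{n+2}u^2,
\ee
and the $2\times2$ block of $X$ is
\be
\label{Xblock}
X^i{}_j=\frac12\left[P_0\,\delta^i_j+P_1\left(\cT\delta^i_j-s^i{}_j\right)\right].
\ee
A prime denotes $\ud/\ud u$ on $P_n$ and $\ud/\ud r$ on anything else.

By a static black hole we mean a solution for which $\bar g_{ij}$, $r$ and $\sigma$ are independent of $T$ in the coordinates $(T,\rho)$, the Killing vector $\xi=\pd_T$ is null on a horizon and timelike just outside it, and $r\to\infty$ outwards. For such a solution $\xi$ is an eigenvector of the Einstein tensor and of the scalar stress tensor. By Eq.~(\ref{Xblock}), at each point either $P_1(u)=0$ or $\xi$ is an eigenvector of $s$. The second option is impossible on the horizon, where $g(\xi,\xi)=0$ but $g(S\xi,S\xi)=-e^{2\sigma}$ \cite{DJ,Berezhiani}. As in \cite{TWZ,WZ}, we take the solution to stay on the non-diagonal branch. Precisely, we assume that $\xi$ fails to be an eigenvector of $S$ on a dense set, which is automatic for analytic solutions. Then $u$ is a constant, positive root of
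\be
\label{branch}
P_1(u)=0 ,
\ee
and the block (\ref{Xblock}) acts as a cosmological constant $\Lambda=-m^2P_0/2$. From now on the $P_n$ and their derivatives are evaluated at this root.

For later use, we derive the remaining equations on the branch (\ref{branch}) without assuming staticity. Let $\vol$ be the volume form of $\bar g$, oriented so that $\cD\,\vol=e^{2\sigma}\ud T\wedge\ud\rho$. The potential enters the reduced action as
\be
m^2\int r^2\left[(P_0+P_1\cT)\,\vol+P_2\,e^{2\sigma}\ud T\wedge\ud\rho\right].
\ee
The variation of $\cT$ drops out because $P_1=0$. Using $P_n'+uP_{n+1}'=2P_{n+1}$, the variation of $u$ is multiplied by
\be
\mu\equiv u\,\pd_uU=uP_1'\left(\cT-u-\cD/u\right)+2P_2\cD .
\ee
The $T$, $\rho$ and $\sigma$ equations are then
\begin{gather}
P_2\,\ud(r^2e^{2\sigma})\wedge\ud\rho=0,\qquad
r^2\mu\,\vol=P_2\,\rho\,\ud T\wedge\ud(r^2e^{2\sigma}),\nonumber\\
\omega\Box\sigma+m^2(\mu+2P_2\cD)=0 .
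\end{gather}
Substituting $\rho=ure^{-\sigma}$ and eliminating $\mu$, they become
\begin{align}
\label{E1}
P_2\,\ud r\wedge\ud\sigma&=0,\\
\label{E2}
P_1'\left(\cT-u-\cD/u\right)\vol&=4P_2\,re^{\sigma}\,\ud T\wedge\ud\sigma,\\
\label{E3}
\omega\,\Box\sigma\;\vol&=-4m^2uP_2\,e^{\sigma}\,\ud T\wedge\ud r .
\end{align}
Where $\ud r\neq0$, the angular Einstein equation follows from these, the $2\times2$ block of Eq.~(\ref{einstein}) and the Bianchi identity.

We now return to static black holes. In terms of an affine parameter $\lambda$ of the radial null geodesics, Eq.~(\ref{einstein}) gives $r_{\lambda\lambda}=-\omega r\sigma_\lambda^2/4\le0$. A concave function that tends to infinity is strictly increasing, so $r$ is a good coordinate on the whole exterior $r\ge r_h$. We write
\be
\label{metric}
\ud s^2=-a\,\ud T^2+2b\,\ud T\ud r+c\,\ud r^2+r^2\ud\Omega^2,\qquad ac+b^2=h^2,\quad a=Nh^2,
\ee
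with $h>0$. In Schwarzschild coordinates this is $-Nh^2\ud t^2+\ud r^2/N+r^2\ud\Omega^2$. We also define
\be
p=r\sigma',\quad y=\frac{e^\sigma}{h},\quad W=rhN,\quad x=\ln\frac{r}{r_h},\quad
\nu=\frac{\omega}{4},\quad \kappa=-\frac{4m^2uP_2}{\omega}.
\ee
Since $\rho'=ue^{-\sigma}(1-p)$ cannot vanish, $\varepsilon={\rm sign}(1-p)$ is constant. We have $\vol=\varepsilon h\,\ud T\wedge\ud r$ and $\cD=\varepsilon uy(1-p)$. The Einstein equations and Eq.~(\ref{E3}) reduce to
\begin{align}
\label{heq}
rh'&=\nu p^2h,\\
\label{Weq}
W'&=h\,(1-\Lambda r^2),\\
\label{gauss}
(Wp)'&=\varepsilon\kappa\,r^2e^{\sigma},
\end{align}
while Eq.~(\ref{E2}) is the algebraic condition
\be
\label{trace}
P_1'\left(\cT-u-\cD/u\right)=4\varepsilon P_2\,yp .
\ee
For the original model, Eq.~(\ref{gauss}) is equivalent to the scalar equation of \cite{WZ}. The advantage of the present form is that it is a Gauss law whose source has a fixed sign.

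A solution of these equations need not correspond to a real metric (\ref{metric}). For $\varepsilon=1$, the relation $\cT^2-2\cD={\rm tr}\,s^2=y^2c+Nu^2(1-p)^2$ gives
\be
\label{bc}
c=\frac{\cT^2-2\cD-Nu^2(1-p)^2}{y^2},\qquad
b^2=\frac{h^2}{y^2}\left\{\left[y+Nu(1-p)\right]^2-N\cT^2\right\}.
\ee
Where $N\ge0$, the reality of $b$ thus requires
\be
\label{Fdef}
F\equiv y+Nu(1-p)-\sqrt N\,\cT\ge0 .
\ee
Conversely, take a smooth solution of Eqs.~(\ref{heq})--(\ref{trace}) with $N\ge0$, $p<1$, $\cT>0$ and $F>0$ for $r\ge r_h$. Then Eq.~(\ref{bc}) defines a smooth metric with $b\neq0$, which is non-degenerate on the horizon. By the Cayley-Hamilton theorem, $s=(e^{2\sigma}\bar g^{-1}\bar f+\cD)/\cT$, with $\bar f=-\ud T^2+\ud\rho^2$, is a square root of $e^{2\sigma}\bar g^{-1}\bar f$ with trace $\cT$ and determinant $\cD$. As both are positive, it is the principal root, and we obtain a regular solution of all the field equations.

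\subsection{Fine-tuning and no hair theorem}
\label{sec:nohair}

As usual in no hair arguments \cite{Bek,HN}, we use the vanishing of the scalar flux on the horizon. Since $W(r_h)=0$, Eq.~(\ref{gauss}) integrates to
\be
\label{flux}
Wp=\varepsilon\kappa\,\Phi,\qquad \Phi(r)=\int_{r_h}^r\tilde r^2e^{\sigma}\ud\tilde r .
\ee

Suppose first that $P_2=0$. By Eq.~(\ref{Weq}), $W$ has at most two zeros, so Eq.~(\ref{flux}) gives $p\equiv0$. Then $h$ is constant and $N=1-2M/r-\Lambda r^2/3$. Such black holes do exist: the choice
\be
\label{bald}
\sigma=0,\qquad a=N/u^2,\qquad b=(1-N)/u,\qquad c=2-N
\ee
has $\cT=2u$ and $\cD=u^2$, and solves Eq.~(\ref{trace}). This is a dRGT solution of the Eddington-Finkelstein type known from \cite{BF}.

Now let $P_2\neq0$. If $\Lambda>0$, then $W\to-\infty$, because $h$ is non-decreasing. So $W$ has a second zero, which contradicts Eq.~(\ref{flux}). Hence $\Lambda\le0$, $W$ is positive and increasing for $r>r_h$, and $\sigma$ is strictly monotonic. Moreover, Eq.~(\ref{Weq}) gives
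\be
\label{Wbound}
W\le h\left(r+|\Lambda|r^3/3\right).
\ee

Assume that $\sigma$ is bounded. Then $\int|p|\,\ud x<\infty$, and $\Phi/r^3$ lies between two positive constants at large $r$. Since $W$ increases, Eq.~(\ref{flux}) gives $|p(x)|\le C|p(\tilde x)|$ for $x-1\le\tilde x\le x$ and large $x$. Integrating over $\tilde x$ shows that $p\to0$. It follows that $\int p^2\ud x<\infty$, so $h$ is bounded by Eq.~(\ref{heq}). But then Eqs.~(\ref{flux}) and (\ref{Wbound}) keep $|p|$ away from zero at large $r$, a contradiction.

We have therefore proved the following. \emph{For a static, spherically symmetric black hole, either $P_2(u)=0$, $\sigma$ is constant and the geometry is Schwarzschild-(anti-)de Sitter, or $P_2(u)\neq0$, $\Lambda\le0$ and $\sigma$ is strictly monotonic and unbounded.} No asymptotic condition on the metric has been used.

Finite gradient energy, $\int r^2\sigma'^2\ud r<\infty$, implies that $\sigma$ is bounded, so this contains the result of \cite{WZ} for the original model. Note also that the term $e^{4\sigma}\sqrt{-f}$ only displaces the fine-tuning condition $P_1=P_2=0$. It cannot fix the asymptotic value of $\sigma$ instead, as was suggested in \cite{WZ}, since the symmetry (\ref{sym}) changes that value freely.

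\subsection{Conditions on theory parameters}
\label{sec:nec}

We next ask when the second alternative is compatible with standard asymptotics. We call the black hole asymptotically flat, de Sitter or anti-de Sitter, according to the sign of $\Lambda$, if $h$ has a finite limit $h_\infty$. By Eq.~(\ref{Weq}), this gives $N\to1$ for $\Lambda=0$ and $N/r^2\to-\Lambda/3$ otherwise. The usual definitions all imply this condition.

Let $P_2\neq0$ and $h_\infty<\infty$. Then $\int p^2\ud x<\infty$, so $\varepsilon=1$ and $\sigma=O(\sqrt x)$. We already know that $\Lambda\le0$.

If $\kappa>0$, then $\sigma$ increases and $\Phi\ge Cr^3$ at large $r$. As before, $p$ stays away from zero, which is impossible. Thus $\kappa<0$, that is, $P_2>0$. It follows that $p<0$ and that $y$ decreases, since
\be
\label{yeq}
\frac{\ud y}{\ud x}=y\,p\,(1-\nu p).
\ee

If $\Lambda=0$, we have $W\le h_\infty r$ and $\Phi\ge e^{\sigma}(r^3-r_h^3)/3$. Then $\ud e^{-\sigma}/\ud x\ge Cr^2$ at large $r$, and $\sigma\le-2x+{\rm const}$. This contradicts $\sigma=O(\sqrt x)$. Thus $\Lambda<0$, that is, $P_0>0$.

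The last condition comes from the reality of the metric. Since $P_2yp\neq0$, Eq.~(\ref{trace}) requires $P_1'\neq0$ (the same obstruction appears in mass-varying massive gravity \cite{Wu26}). It then gives
\be
\label{TD}
\cT=u+y(1-p)+\gamma yp,\qquad \cD=uy(1-p),\qquad \gamma\equiv4P_2/P_1',
\ee
and Eq.~(\ref{Fdef}) becomes
\be
\label{Ffac}
F=\left[\sqrt N(1-p)-1\right]\left[u\sqrt N-y\right]-\gamma\sqrt N\,yp .
\ee
As $N$ runs from $0$ to $\infty$ while $y$ decreases, the second bracket vanishes at some $r>r_h$. There $F\ge0$ requires $\gamma>0$. Altogether, we need
\be
\label{cond}
P_0(u)>0,\qquad P_1'(u)>0,\qquad P_2(u)>0 .
\ee

\subsection{Hairy black holes}
\label{sec:exist}

We now show that the conditions (\ref{cond}) are also sufficient. Set $\varepsilon=1$, $L=-\Lambda>0$ and $\theta=-\kappa/L>0$. Choose $r_h>0$ and $y_h>0$, and let $h(r_h)=1$ and $\sigma(r_h)=\ln y_h$.

We first solve Eqs.~(\ref{heq})--(\ref{gauss}). A trial function $p$ determines $\sigma$, $h$, $W$ and $\Phi$ by integration from $r_h$, and we need a fixed point of $p\mapsto\kappa\Phi/W$. After division by $r-r_h$, the numerator and denominator are averages of $r^2e^\sigma$ and $h(1+Lr^2)$ over the segment from $r_h$ to $r$. On a complex disc of radius $\delta$ about $r_h$, $\sigma$ and $h$ depend on $p$ with Lipschitz constant $O(\delta)$ in the supremum norm. For small $\delta$ the map is therefore a contraction on a ball of holomorphic functions, and we get a solution that is analytic across the horizon.

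To continue it, we write Eq.~(\ref{flux}) as a weighted average,
\be
\label{avg}
p=\frac1W\int_{r_h}^rz\,\ud W,\qquad z=-\theta y\,\frac{Lr^2}{1+Lr^2}.
\ee
Thus $p<0$, $y$ decreases by Eq.~(\ref{yeq}), and
\be
\label{box}
0<y\le y_h,\qquad -\theta y_h\le p<0 .
\ee
With these bounds, $\sigma$, $h$ and $W$ stay finite on finite intervals and $W>0$. The solution therefore exists for all $r\ge r_h$.

Let us find its asymptotics. Because $y$ decreases, Eq.~(\ref{avg}) gives $|p|\ge C_1y$ with $C_1=\theta Lr_h^2/(1+Lr_h^2)$. Eq.~(\ref{yeq}) then gives $\ud y^{-1}/\ud x\ge C_1$, so $y\le1/(C_1x)$. By Eqs.~(\ref{Weq}) and (\ref{Wbound}), $\ud\ln W/\ud x\ge1$. Splitting the average (\ref{avg}) at $x/2$, we obtain
\be
|p(x)|\le\theta y_he^{-x/2}+\frac{2\theta}{C_1x}.
\ee
Hence $\int p^2\ud x<\infty$ and $h_\infty$ is finite. Since $p\to0$, l'H\^opital's rule gives $\Phi\sim r^3e^\sigma/3$ and $W\sim Lh_\infty r^3/3$. Eq.~(\ref{flux}) then reads $\ud e^{-\sigma}/\ud x\to\theta/h_\infty$, and we arrive at
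\be
\label{asym}
N\sim\frac{L}{3}r^2,\qquad \sigma=-\ln\ln\frac{r}{r_h}+\ln\frac{h_\infty}{\theta}+o(1).
\ee

It remains to choose $y_h$ and $r_h$ so that $\cT>0$ and $F>0$ everywhere. Regard $\cT$ and $\cD$ in Eq.~(\ref{TD}) as functions of $(y,p)$, and consider $\cT/(2\sqrt\cD)$ on the line $p=-\theta y$. This ratio tends to $+\infty$ as $y\to0$. At the point where $y(1-p)=u$, it equals $1+\gamma yp/(2u)<1$. So there is an open interval of $y_h$ for which
\be
\label{window}
0<\cT<2\sqrt\cD\qquad{\rm at}\quad(y,p)=(y_h,-\theta y_h).
\ee
Fix $y_h$ in this interval. The function $\cT$ is affine in each of $y$ and $p$, and is positive at the four corners of the rectangle (\ref{box}). Therefore $0<\cT\le\cT_{\max}$ along the whole solution, with $\cT_{\max}$ independent of $r_h$. By Eq.~(\ref{Fdef}), $F>0$ wherever $N\ge N_0\equiv(\cT_{\max}/u)^2$.

To locate the remaining region, note that $\ud\ln h/\ud x\le\nu\theta^2y_h^2$. Using this in Eq.~(\ref{Weq}) gives
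\be
N\ge\frac{Lr_h^2}{n}\left(1-e^{-nx}\right),\qquad n=3+\nu\theta^2y_h^2 .
\ee
For large $r_h$, the region $N<N_0$ thus lies in a layer $x=O(1/Lr_h^2)$. By Eqs.~(\ref{yeq}) and (\ref{avg}), $(y,p)$ tends to $(y_h,-\theta y_h)$ uniformly in this layer as $r_h\to\infty$. So $\cT<2\sqrt\cD$ there once $r_h$ is large enough. The inequality of arithmetic and geometric means now gives
\be
F\ge\sqrt N\left(2\sqrt\cD-\cT\right)>0\qquad(N>0),
\ee
and $F=y_h>0$ on the horizon. By the converse statement at the end of Section \ref{sec:red}, we have a regular black hole.

The lower bound on $r_h$ is locally uniform in $y_h$, so these solutions fill an open set of the $(r_h,y_h)$ plane. Different points give different geometries, because the invariant $rh'/h$ equals $\nu z^2$ on the horizon and determines $y_h$ once $r_h$ is given. The hair is therefore primary.

This completes the proof of our main result. \emph{A static, spherically symmetric black hole with flat, de Sitter or anti-de Sitter asymptotics exists if and only if $P_1$ has a positive root $u$ at which either $P_2=0$ or the inequalities (\ref{cond}) hold. In the first case the black hole has no hair. In the second case it is hairy, with the anti-de Sitter asymptotics (\ref{asym}), and there is a two-parameter family of such solutions.}

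\subsection{Parameter space of the original model}
\label{sec:orig}

For the potential (\ref{orig}), with $k=1-u$, we have $P_1=-(1+2\alpha k+\beta k^2)$. At a root, which necessarily has $k\neq0$,
\be
P_0=k(2+\alpha k),\qquad P_1'=2(\alpha+\beta k),\qquad P_2=k^2-P_0 .
\ee
The fine-tuning $P_2=0$ gives $k=2/(1-\alpha)$ and the curve (\ref{WZcurve}). Since $u=(\alpha+1)/(\alpha-1)$ must be positive, only the part $|\alpha|>1$ is allowed. On it $P_0=k^2>0$, so $\Lambda<0$.

The condition $P_1'>0$ selects the root $k=-1/(\alpha+\Delta)$, where $\Delta=\sqrt{\alpha^2-\beta}>0$. At this root,
\be
P_0=-\frac{\alpha+2\Delta}{(\alpha+\Delta)^2},\qquad
P_2=\frac{1+\alpha+2\Delta}{(\alpha+\Delta)^2},\qquad
u=1+\frac{1}{\alpha+\Delta}.
\ee
The conditions (\ref{cond}) and $u>0$ become $-1<\alpha+2\Delta<0$ and $\alpha+\Delta<-1$. In terms of $\beta$, this is the region (\ref{region}). It is non-empty for every $\alpha<-1$, does not depend on $\omega$, and has the curve (\ref{WZcurve}) as its upper boundary. In particular, the original model with $m^2>0$ has no static, spherical black hole with flat or de Sitter asymptotics for any $\alpha$ and $\beta$.

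On the lower boundary $4\beta=3\alpha^2$, $\alpha<-2$, we have $\Lambda=0$, $\kappa<0$ and $\gamma=16/|\alpha|^3$. Here a hairy solution can be given in closed form. With $q\in(0,2)$ the positive root of $\nu q^2+q=2$, Eqs.~(\ref{heq})--(\ref{gauss}) are solved by
\be
\label{exact}
h=\Big(\frac{r}{r_h}\Big)^{2-q},\qquad
N=\frac{1-(r_h/r)^{3-q}}{3-q},\qquad
e^{\sigma}=\frac{q}{|\kappa|r_h^2}\Big(\frac{r_h}{r}\Big)^{q},
\ee
for which $p=-q$ and $y=q/(|\kappa|r^2)$. Take $\alpha\le-3$, so that $\gamma<1$ and $\cT>0$. Take also $\omega<10+2\sqrt{17}$, which is equivalent to $(1+q)^2>3-q$. Both brackets in Eq.~(\ref{Ffac}) increase with $r$, and the first vanishes at $r=Cr_h$, with $C$ depending only on $q$. For $r_h^2=q(1+q)/(|\kappa|uC^2)$ the second vanishes at the same radius, so $F>0$ everywhere and the black hole is regular. It is not asymptotically flat, as $h$ is unbounded. Power law asymptotics of this kind are familiar from dilaton gravity \cite{CHM}.

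\section{Extension to generalized quasi-dilaton massive gravity}
\label{sec:gen}

The generalized theory of \cite{DFGM} replaces $f_{\mu\nu}$ by $f_{\mu\nu}-\alpha_\sigma e^{-2\sigma}\pd_\mu\sigma\pd_\nu\sigma$. It also replaces $R-\omega(\pd\sigma)^2/2$ by a shift-symmetric Horndeski Lagrangian, specified by functions $G_2,\dots,G_5$ of $\cX=-(\pd\sigma)^2/2$. We use the conventions of \cite{BCL}, in which the action (\ref{action}) has $G_2=\omega\cX$ and $G_4=1$. We assume that the $G_i$ are smooth, including at $\cX=0$, and that $G_4(0)\neq0$. This excludes the linear coupling to the Gauss-Bonnet invariant, which is known to produce hair \cite{SZ}.

The argument leading to $P_1(u)=0$ is unchanged. We consider black holes of the form (\ref{metric}) such that, as $r\to\infty$,
\be
\label{fall}
\sigma\to\sigma_\infty,\quad p\to0,\quad h\to h_\infty>0,\quad rh'\to0,\quad
\frac{N}{r^2}\to-\frac{\Lambda_\infty}{3},\quad \frac{N'}{r}\to-\frac{2\Lambda_\infty}{3},
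\ee
with $N\to1$ if $\Lambda_\infty=0$.

\subsection{Fine-tuning of theory parameters}

The determinant of $s$ is now $\cD=y\ell$, where $\ell=[u^2(1-p)^2-\alpha_\sigma\sigma'^2]^{1/2}$. We vary $\sigma$ together with $\delta\rho=-\rho\,\delta\sigma$, which keeps $u$ fixed. The only part of the potential that contributes is then $m^2P_2r^2e^\sigma\ell$, and the Gauss law becomes
\be
\label{ggauss}
\left(r^2hJ^r\right)'=m^2P_2\left[r^2e^\sigma\ell+\left(r^2e^\sigma\,\frac{u^2r(1-p)+\alpha_\sigma\sigma'}{\ell}\right)'\,\right].
\ee
Here $J^r$ is the shift current of the Horndeski terms. It is given in Eq.~(2.11) of \cite{BCL}, which in our variables reads $J^r=-N\sigma'\cF$, with
\begin{align}
\cF={}&G_{2\cX}-\frac{\sigma'}{2}\Big(\vartheta+\frac{4N}{r}\Big)G_{3\cX}
-\frac{2(N-1+r\vartheta)}{r^2}G_{4\cX}
+\frac{2N\sigma'^2(N+r\vartheta)}{r^2}G_{4\cX\cX}\nonumber\\
&-\frac{\sigma'\vartheta(1-3N)}{2r^2}G_{5\cX}-\frac{N^2\sigma'^3\vartheta}{2r^2}G_{5\cX\cX},
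\qquad \vartheta=N'+\frac{2Nh'}{h}.
\end{align}
The function $\cF$ is smooth across horizons. Under the conditions (\ref{fall}), $\cX\to0$ and
\be
\cF\to\cF_\infty\equiv G_{2\cX}(0)+2\Lambda_\infty G_{4\cX}(0).
\ee
Hence $r^2hJ^r=-rhNp\cF=o(r^3)$. On the other hand $\ell\to u$, so the integral of the right hand side of Eq.~(\ref{ggauss}) is $\frac43m^2uP_2e^{\sigma_\infty}r^3+o(r^3)$. This forces $P_2(u)=0$.

\subsection{No hair theorem}

With $P_2=0$ the source in Eq.~(\ref{ggauss}) vanishes identically, and we can adapt the argument of Hui and Nicolis \cite{HN}. The flux $r^2hJ^r$ is constant and vanishes on the horizon, so
\be
N\sigma'\cF=0\qquad{\rm for~all}~r\ge r_h .
\ee
Suppose that $\cF_\infty\neq0$, which says that the scalar has a kinetic term on the asymptotic background. Then $\sigma'=0$ at large $r$. Let $(r_0,\infty)$ be the largest interval in the exterior on which this holds.

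On this interval the $2\times2$ block of the metric equations is that of general relativity with a cosmological constant. So $h$ is constant, $(rN)'=1-\Lambda_\infty r^2$, and $\cF$ equals $\cF_\infty$ exactly. If $r_0>r_h$, continuity gives $\cF\neq0$ near $r_0$. Also, $N$, $N'$ and $N''$ cannot all vanish at $r_0$, because $(rN)'=1-\Lambda_\infty r^2$ has only simple zeros. Thus $N\neq0$ in a punctured neighborhood of $r_0$, and $\sigma'=0$ there. This contradicts the choice of $r_0$, so $r_0=r_h$. Note that the argument passes through a cosmological horizon, if there is one.

We conclude that \emph{in the generalized theory, a static, spherically symmetric black hole obeying (\ref{fall}) requires $P_1(u)=P_2(u)=0$. If moreover $\cF_\infty\neq0$, then $\sigma$ is constant and the geometry is Schwarzschild-(anti-)de Sitter.}

\section{Relaxing the symmetry assumptions}
\label{sec:sym}

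In this section we return to the action (\ref{action}).

\subsection{Birkhoff theorem}

Consider any spherically symmetric solution on the branch (\ref{branch}) with $P_2\neq0$, near a point where $\ud r\neq0$. Eq.~(\ref{E1}) gives $\sigma=\sigma(r)$. In null coordinates, $\bar g=-Nh^2\ud v^2+2h\,\ud v\ud r$, the Einstein equations then give $\pd_vN=0$ and $\pd_r\ln h=\nu r\sigma'^2$. After a reparametrization of $v$, both $N$ and $h$ depend only on $r$.

Eq.~(\ref{E3}) now shows that $\pd_vT$ depends only on $r$, so $T=C(r)v+\tau(r)$. Here $C\neq0$, because $\ud T\wedge\ud\rho\neq0$. If $P_1'$ vanished, Eq.~(\ref{E2}) would give $\sigma'=0$, contradicting Eq.~(\ref{E3}). So Eq.~(\ref{E2}) makes $\cT$, like $\cD$, a function of $r$. Since $\cT^2-2\cD=e^{2\sigma}[(\pd\rho)^2-(\pd T)^2]$, the same is true of
\be
(\pd T)^2=\frac{2C}{h}\left(C'v+\tau'\right)+N\left(C'v+\tau'\right)^2 .
\ee
This is independent of $v$ only if $C'=0$, in which case $\pd_v=C\pd_T$.

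Thus \emph{if $P_2(u)\neq0$, every spherically symmetric solution on the branch (\ref{branch}) is locally of the static form of Section \ref{sec:red} wherever $\ud r\neq0$.} On this branch, time dependence does not enlarge the set of solutions unless the theory is fine-tuned.

\subsection{Fine-tuning without spherical symmetry}

Now let $\xi$ be a hypersurface orthogonal Killing vector with $\xi(\sigma)=0$ and $\xi(\phi^a)=\delta^a_0$, and assume no other symmetry. Let $\xi$ have a Killing horizon with a cross section $\Sigma_0$ that is topologically a sphere. We take $\beta_2^2\neq\beta_1\beta_3$, which is $\beta\neq\alpha^2$ in the original model.

A hypersurface orthogonal Killing vector is an eigenvector of the Ricci tensor \cite{Heusler}, and we write $R^\mu{}_\nu\xi^\nu=(\chi+R/4)\xi^\mu$. Note that $\chi=0$ in any Einstein space. We make two assumptions.
\begin{enumerate}
\item[(i)] On a dense subset of the exterior, $\xi$ is not an eigenvector of $S$, and the plane field $\cW={\rm span}(\xi,S\xi)$ extends continuously to the remaining points. This is the analogue of the non-diagonal branch, and it holds for all the solutions of Section \ref{sec:qd}.
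\item[(ii)] There is a sequence of spheres $\Sigma_n$, homotopic to $\Sigma_0$ in the exterior, on which $\Box\sigma$, $(\pd\sigma)^2$ and $\chi$ tend uniformly to zero while $\det S$ stays bounded away from zero.
\end{enumerate}

We first show that $\cW$ is invariant under $S$. By Eq.~(\ref{einstein}), $\xi$ is an eigenvector of $X$. By Eq.~(\ref{Xdef}), this means that $Y(S)\xi=0$ for the non-constant polynomial
\be
Y(t)=-\beta_3t^3+(\beta_2+\beta_3e_1)t^2-(\beta_1+\beta_2e_1+\beta_3e_2)t+Y_0,
\ee
with a suitable $Y_0$. The minimal polynomial of $S$ on $\xi$ divides both $Y$ and the characteristic polynomial of $S$. If it had degree three, we would have $Y=-\beta_3(t-\lambda_1)(t-\lambda_2)(t-\lambda_3)$, where $\lambda_1,\dots,\lambda_4$ are the eigenvalues of $S$. Comparing coefficients would give $\beta_2+\beta_3\lambda_4=\beta_1+\beta_2\lambda_4=0$, contrary to $\beta_2^2\neq\beta_1\beta_3$. So the degree is at most two. Thus $\cW$ is invariant on a dense set, and by continuity everywhere.

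The plane $\cW$ is Lorentzian for $f$, since $f(\xi,\xi)=-1$. It is also Lorentzian for $g$, since $e^{2\sigma}f=g(S\,\cdot\,,S\,\cdot\,)$ and $S$ maps $\cW$ onto itself. As $S$ is self-adjoint for $g$, the spacelike plane $\cW^\perp$ is invariant too, and $S$ has two positive eigenvalues $\lambda_3,\lambda_4$ on it. Eqs.~(\ref{Usplit}) and (\ref{Xblock}) are purely algebraic. They continue to hold with $s=S|_{\cW}$ and
\be
P_n=\beta_n+\beta_{n+1}(\lambda_3+\lambda_4)+\beta_{n+2}\lambda_3\lambda_4 .
\ee
Since $\xi$ is an eigenvector of $X$ but, on a dense set, not of $s$, we have $P_1=0$ everywhere.

Topology now takes the place of spherical symmetry. On the horizon, $\cW^\perp$ is orthogonal to the null generator $\xi$ and does not contain it. Over $\Sigma_0$ it is therefore isomorphic to the tangent bundle of $\Sigma_0$, and by homotopy it has Euler number $\pm2$ over each $\Sigma_n$. If $\lambda_3\neq\lambda_4$ held everywhere on $\Sigma_n$, an eigendirection would define a line subbundle of $\cW^\perp$. Real line bundles on a sphere are trivial, so $\cW^\perp$ would have a nowhere vanishing section, which is impossible. This is the classical argument for the existence of umbilic points. Hence each $\Sigma_n$ has a point where $\lambda_3=\lambda_4=u$, with $u$ a positive root of $P_1(u)$.

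At such a point, the $\xi$ component of Eq.~(\ref{einstein}), its trace, and Eq.~(\ref{scalar}) read
\begin{gather}
\label{three}
\chi-\frac R4=-\frac\omega4(\pd\sigma)^2+\frac{m^2}{2}P_0,\qquad
-R=-\frac\omega2(\pd\sigma)^2+m^2X^\mu{}_\mu,\\
\omega\Box\sigma=-4m^2(P_0+P_2\cD)+2m^2X^\mu{}_\mu .\nonumber
\end{gather}
Eliminating $P_0$ and $X^\mu{}_\mu$, we find that $R$ cancels and
\be
\label{umb}
\frac{4m^2P_2(u)}{u^2}\det S=-\omega\left[\Box\sigma+(\pd\sigma)^2\right]-8\chi .
\ee
Since $P_1$ has at most two roots, one of them occurs for infinitely many $n$. By assumption (ii), $P_2$ vanishes at that root.

Therefore, \emph{a static black hole satisfying (i) and (ii) requires the fine-tuning $P_1(u)=P_2(u)=0$ for some $u>0$, even if it has no spatial symmetry.} If in addition $R\to4\Lambda_\infty$ on the $\Sigma_n$, the first of Eqs.~(\ref{three}) gives $\Lambda_\infty=-m^2P_0(u)/2$. In the original model this is negative, so flat and de Sitter asymptotics are again excluded.

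\section{Discussions}

The existence of static, spherical black holes in quasi-dilaton massive gravity is decided by three numbers, the values of $P_0$, $P_1'$ and $P_2$ at a positive root of $P_1$. When $P_2=0$, the scalar flux has no source and the black hole has no hair. When $P_2\neq0$, the flux is strictly monotonic and the quasi-dilaton has to run. This is incompatible with flat or de Sitter asymptotics. In anti-de Sitter space, however, the running can switch off its own source, slowly enough that the geometry still settles down. A double logarithmic running of this kind is also found in holographic models of asymptotically free theories \cite{GK}.

The hairy solutions are regular at every finite radius on and outside the horizon, but they approach anti-de Sitter space only logarithmically. Their gradient energy is infinite, so they lie outside the class considered in \cite{WZ}. Whether to admit them is a choice of boundary condition for $\sigma$, and Section \ref{sec:nohair} shows that there is no hair under any condition that keeps $\sigma$ bounded. They also have $\det S\to0$ like $1/\ln r$, which shows that the bound on $\det S$ in assumption (ii) cannot be dropped.

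Several questions remain open. Our construction covers large horizon radii, which is enough to determine the allowed parameters, but we have not found the full range of $(r_h,y_h)$ or studied stability. Without spherical symmetry we have obtained the fine-tuning but not the absence of hair. Finally, we have not considered solutions that leave the branch (\ref{branch}). These may include static metrics with $\sigma$ linear in time, which are the natural candidates for black holes in the self-accelerating universe.

\end{document}
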